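\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\renewcommand{\H}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Green function in a truncated cone]{The Green function of a random walk in a truncated cone: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denisov and Wachtel found the asymptotics of the Green function and of the harmonic measure for a lattice random walk in a cone cut off by a distant hyperplane. They used them to solve a gambler's ruin problem of Diaconis and Ethier.

We give a simpler proof of these asymptotics. It needs no invariance principle for conditioned walks, no estimate for the Green function of a half-space and no local limit theorem for the truncated cone. It also lowers the moment assumption in the local statements and identifies the limiting function as the normal derivative of a Brownian Martin kernel.
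\end{abstract}

\maketitle

\section{Introduction}

Let $X(1),X(2),\ldots$ be independent copies of a random vector $X\in\mathbb R^d$, $d\ge1$, whose values generate a lattice $R$ of full rank. We write $\lambda$ for the volume of a unit cell of $R$. Under $\Pr_x$ the walk starts at $x\in R$, so that
\[
S(n)=x+X(1)+\cdots+X(n).
\]
Given a connected open subset $\Sigma$ of the unit sphere, put
\[
K=\{t\zeta: t>0,\ \zeta\in\Sigma\},\qquad \tau=\inf\{n\ge1:S(n)\notin K\}.
\]

The tail of $\tau$ and limit theorems on the event $\{\tau>n\}$ were obtained by Denisov and Wachtel \cite{DW15,DW19}. In \cite{DW24} they went on to cones cut off by a distant hyperplane. The motivation was a fair game of three gamblers with total capital $N$, which is a planar walk in a triangle. Diaconis and Ethier \cite{DE22}, building on \cite{DHS21}, had shown that a gambler who owns all but two units is ruined first with probability of order $N^{-3}$. Their computations pointed to exact asymptotics. O'Connor and Saloff-Coste \cite{OS22} found the order of magnitude for four gamblers. The exact asymptotics were derived in \cite{DW24} from a general theorem on Green functions. The aim of this note is a simpler proof of that theorem.

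We keep the notation of \cite{DW24}. Fix $x_0\neq0$ and let $\H_t$ be the hyperplane through $tx_0$ orthogonal to $x_0$. Suppose that the part of $K$ on the same side of $\H=\H_1$ as the origin is bounded. Then each ray of $K$ meets $\Gamma=K\cap\H$. For $A\subset\Gamma$ set
\[
A_{s,t}=\{a\zeta:\zeta\in A,\ a>0,\ s\le a<t\},\qquad
\Gamma_N=N\Gamma,\qquad K_{0,N}=\Gamma_{0,N}.
\]
The objects to be studied are the time $\sigma_N=\inf\{n\ge1:S(n)\notin K_{0,N}\}$ and the Green function
\[
G_N(x,y)=\sum_{n\ge0}\Pr_x(S(n)=y,\sigma_N>n),\qquad
G_N(x,A)=\sum_{y\in A}G_N(x,y).
\]
Sums over subsets of $\mathbb R^d$ always run over lattice points.

Three functions enter the answer. The first accounts for the vertex. Let $u$ be the positive harmonic function in $K$ that vanishes on $\partial K$, extended by zero, and let $p$ be its degree of homogeneity. Our standing assumptions are:
\begin{itemize}
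\item[(G)] $K$ is convex, or starlike and $C^2$;
\item[(M)] $X$ has zero mean and unit covariance matrix, and $\E|X|^\alpha<\infty$ for some $\alpha>2$ with $\alpha\ge p$.
\end{itemize}
Starlike means that, for some $x_*\in K$, the set $x_*+K$ lies in $K$ at a positive distance from $\partial K$. Convex cones have this property.

The following is known from \cite[Theorems 1 and 5]{DW15}, in the form given in \cite[Section 1]{DW19}. The limit $V(x)=\lim_n\E_x[u(S(n));\tau>n]$ exists and is harmonic for the walk killed at $\tau$, and
\begin{equation}\label{eq:tail}
\Pr_x(\tau\ge n)\le C(x)n^{-p/2}.
\end{equation}
If $X$ is strongly aperiodic then, uniformly in $y\in R$,
\begin{equation}\label{eq:llt}
\Pr_x(S(n)=y,\tau>n)=\lambda V(x)\varphi_n(y)+o(n^{-(p+d)/2}),
\end{equation}
where $\varphi_t(\zeta)=c_Kt^{-p-d/2}u(\zeta)e^{-|\zeta|^2/2t}$ and $c_K>0$ does not depend on the walk.

The second function accounts for the hyperplane. Put $e_\H=-x_0/|x_0|$ and $S_\H(n)=(S(n)-S(0),e_\H)$. Let $\chi_1,\chi_2,\ldots$ be the strict descending ladder heights of $-S_\H$, taken with the positive sign, and let
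\[
v_\H(r)=\E\chi_1\sum_{k\ge0}\Pr(\chi_1+\cdots+\chi_k<r),\qquad r>0.
\]

The third function describes the region in between. Let $B$ be a standard Brownian motion and $\sigma$ its exit time from $D=K_{0,1}$. The function
\[
u^*(\zeta)=\int_0^\infty\varphi_t(\zeta)\,dt=\mathrm{const}\cdot u(\zeta)|\zeta|^{2-d-2p}
\]
is a multiple of the Kelvin transform of $u$. For $\zeta\in D$ define
\begin{equation}\label{eq:h}
g(\zeta)=u^*(\zeta)-\E_\zeta[u^*(B(\sigma));B(\sigma)\in\Gamma],\qquad
h(\zeta)=\frac{g(\zeta)}{\dist(\zeta,\H)}.
\end{equation}
Thus $g$ is the Martin kernel of $D$ with pole at the vertex. By Lemma~\ref{lem:bm} below, $h$ extends continuously to $\Gamma$, where it equals $\partial g/\partial e_\H>0$. Finally, let
\begin{equation}\label{eq:Gbar}
\overline G_N(x,y)=\frac{\lambda V(x)}{N^{p+d-1}}\,v_\H(\dist(y,\H_N))\,h(y/N).
\end{equation}

\begin{theorem}\label{thm:green}
Assume {\rm(G)} and {\rm(M)}, and fix $x\in K\cap R$ with $V(x)>0$. There is a constant $C$ such that the following statements hold uniformly in $1\le j\le N/2$, with limits taken as $N\to\infty$.

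{\rm(a)} For all $A\subset\Gamma$,
\begin{equation}\label{eq:global.bound}
G_N(x,A_{N-j,N-j+1})\le C\frac{V(x)}{N^p}\,j.
\end{equation}
Moreover,
\begin{equation}\label{eq:l1}
\sum_{y\in\Gamma_{N-j,N-j+1}}|G_N(x,y)-\overline G_N(x,y)|=o\Big(\frac j{N^p}\Big),
\end{equation}
and for every $A\subset\Gamma$ with non-empty interior in $\H$,
\begin{equation}\label{eq:global.asymp}
G_N(x,A_{N-j,N-j+1})=(1+o(1))\sum_{y\in A_{N-j,N-j+1}}\overline G_N(x,y).
\end{equation}

{\rm(b)} If $\alpha>p+d-1$ then, uniformly in $y\in\Gamma_{N-j,N-j+1}\cap R$,
\begin{align}
G_N(x,y)&\le C\frac{V(x)}{N^{p+d-1}}\,j,\label{eq:local.bound}\\
G_N(x,y)&=\overline G_N(x,y)+o\Big(\frac j{N^{p+d-1}}\Big).\label{eq:local.asymp}
\end{align}
In this case \eqref{eq:global.asymp} also holds for every $A$ whose closure lies in $\Gamma$.

{\rm(c)} For $j=o(N)$ one may replace $\dist(y,\H_N)$ by $\dist(y,\Gamma_N)$ in \eqref{eq:Gbar}.
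\end{theorem}

This is Theorem~1 of \cite{DW24} (we refer to the arXiv version), with some gains. There the asymptotics are stated for $j=o(N)$, part (b) assumes $\E|X|^{p+d}<\infty$, and the bound \eqref{eq:global.bound} carries an extra factor $1+\dist(y,\Gamma_N)$. We have also made three points of that statement precise.

First, the factor $\lambda$ and the normalisation $v_\H(r)\sim r$ are displayed, so that $h$ depends on $K$ and $\H$ only. The ladder heights are those of $-S_\H$ rather than $S_\H$, as time reversal requires. For symmetric walks this makes no difference.

Second, the error in \eqref{eq:local.asymp} is measured against $j\asymp1+\dist(y,\Gamma_N)$, as in the proof in \cite{DW24}. The statement there has $\dist(y,\Gamma_N)$, which is equivalent unless this distance tends to zero.

Third, some condition on $A$ is necessary in \eqref{eq:global.asymp}. Indeed, $G_N(x,y)\ge\Pr(X=y-x)$, and for $d\ge2$ no moment of order less than $p+d-1$ forces this probability to be $O(|y|^{1-p-d})$. So under (M) alone \eqref{eq:global.asymp} can fail for a one-point set $A$. For the same reason the threshold $p+d-1$ in (b) cannot be lowered.

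The second theorem of \cite{DW24}, on the harmonic measure, is a consequence.

\begin{theorem}\label{thm:measure}
Under the conditions of Theorem~\ref{thm:green}{\rm(b)}, uniformly in $y\in\Gamma_{N,\infty}\cap R$,
\begin{multline*}
\Pr_x(S(\sigma_N)=y)\\
=\frac{\lambda V(x)}{N^{p+d-1}}\Big(h(y_N/N)\,
\E[v_\H(\dist(y-X,\Gamma_N));y-X\in K_{0,N}]+o(1)\Big),
\end{multline*}
where $y_N$ is the point of $\Gamma_N$ on the ray through $y$.
\end{theorem}

Let us compare the two proofs. In \cite{DW24} the asymptotics of $\Pr_x(S(n)=y,\sigma_N>n)$ are found for each $n\asymp N^2$ and then summed. This takes a local limit theorem for the truncated cone, and invariance principles for walks conditioned to stay in $K$ \cite{DuW20} and in a half-space. Small $n$ are handled by an invariance principle for the Doob transform and by the results of \cite{DRTW22} on the Green function of a half-space.

None of these tools is used here. We apply \eqref{eq:llt}, which does not involve $\H_N$, at the single time $\eps N^2$. This turns $G_N(x,y)$ into the mean of an additive functional of the reversed walk started at $y$. Donsker's theorem for the unconditioned walk evaluates this mean, though too crudely near $\H_N$. One more application of the Markov property, together with the harmonicity of $v_\H$, reduces the error by the missing factor $j/N$. The discarded paths cover a distance of order $N$ in time $\eps N^2$, and a martingale inequality shows that they are negligible.

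Several ingredients are borrowed. The cut at time $\eps N^2$ comes from \cite{DRTW22,DW24}. Time reversal and the one-dimensional bound for visits to a layer are used in \cite{DW24}, and local bounds by cutting a path into blocks in \cite{DW15}. Comparison with the harmonic function of a half-space near a flat boundary is familiar in discrete potential theory, see for example \cite{CS11}. The passage to $\mathbb R^{d+2}$ in Lemma~\ref{lem:bm} is the classical description of the three-dimensional Bessel process.

Sections~\ref{sec:green} and~\ref{sec:measure} contain the proofs of the two theorems.

\section{Proof of Theorem~\ref{thm:green}}\label{sec:green}

Fix $\eps\in(0,1]$ and put $m=\lceil\eps N^2\rceil$. The Markov property at time $m$ gives
\begin{equation}\label{eq:split}
G_N(x,y)=F_N(y)+J_1(y)-J_2(y),
\end{equation}
where
\begin{align*}
F_N(y)&=\sum_{z\in K_{0,N}}\Pr_x(S(m)=z,\tau>m)\,G_N(z,y),\\
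J_1(y)&=\sum_{n<m}\Pr_x(S(n)=y,\sigma_N>n),\\
J_2(y)&=\sum_{z\in K_{0,N}}\Pr_x(S(m)=z,\sigma_N\le m<\tau)\,G_N(z,y).
\end{align*}
Lemmas~\ref{lem:max} and~\ref{lem:error} show that $J_1$ and $J_2$ are negligible. Lemmas~\ref{lem:bm} and~\ref{lem:layer} evaluate $F_N$. Unless we say otherwise, constants do not depend on $N,j,y,\eps$, and $o(1)$ refers to $N\to\infty$ with $\eps$ fixed, uniformly in the other variables.

We may assume that $X$ is strongly aperiodic. Otherwise replace $X$ by $\sqrt2\,\xi X$, where $\xi$ is an independent fair $\{0,1\}$-valued variable, and dilate $R,\H,x,y$ by $\sqrt2$. This multiplies $\lambda,V,v_\H,h$ by $2^{d/2},2^{p/2},2^{1/2},2^{(1-p-d)/2}$ respectively, so it doubles both $G_N$ and $\overline G_N$.

Write $v=v_\H$, $\rho=|x_0|$ and
\[
\ell(\zeta)=\rho+(\zeta,e_\H),\qquad \ell_N(y)=N\ell(y/N).
\]
On $K_{0,N}$ we have $\ell_N(y)=\dist(y,\H_N)<\rho N$. On the layer $\Gamma_{N-j,N-j+1}$ we have $1+\ell_N(y)\asymp j$. Let $\widehat S$ be the walk with steps $-X$, and let $\widehat\sigma\le\widehat\tau$ be its exit times from $K_{0,N}$ and from $\{\ell_N>0\}$. By time reversal, $G_N(z,y)$ is the mean number of visits to $z$ that $\widehat S$, started at $y$, makes before $\widehat\sigma$.

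We need a few classical facts. First, $\sup_z\Pr(S(n)=z)\le Cn^{-d/2}$, see \cite[\S7]{Sp76}. Next, $v(r)\asymp1+r$, and $v(r)\sim r$ as $r\to\infty$, see \cite[Chapters XII and XVIII]{Fe71}. By Wald's identity $v(r)$ is the mean of $S_\H$ at its first passage to $[r,\infty)$. Hence, for $r=\ell_N(y)>0$,
\begin{equation}\label{eq:1d}
\E_y[v(\ell_N(\widehat S(n)));\widehat\tau>n]=v(r),\qquad
\Pr_y(\widehat\tau\ge n)\le C\frac{1+r}{\sqrt n},
\end{equation}
where the inequality is the gambler's ruin estimate \cite[Theorem 5.1.7]{LL10}.

Finally, consider a centred one-dimensional walk with finite positive variance, started at $r>0$ and killed on leaving $(0,\infty)$. Its mean number of visits to $(s,s+1]$ is at most
\begin{equation}\label{eq:1d.green}
C(1+\min(r,s)).
\end{equation}
Indeed, splitting the path at its minimum shows that this mean equals $\int_{[0,r)}U_+((s,s+1]-r+t)\,U_-(dt)$. Here $U_-$ and $U_+$ are the renewal measures of the strict descending and weak ascending ladder heights. The integrand is bounded and vanishes for $t<r-s-1$, which gives \eqref{eq:1d.green}. Applying this bound to $\ell_N(S)$ and to $\ell_N(\widehat S)$, we get for $z,y\in K_{0,N}$
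\begin{equation}\label{eq:green.crude}
G_N(z,\Gamma_{N-j,N-j+1})\le Cj,\qquad
\sum_{z\in K_{0,N}}G_N(z,y)=\E_y\widehat\sigma\le CN(1+\ell_N(y)).
\end{equation}

We begin with the two error terms. Put $M(n)=\max_{k\le n}|S(k)-S(0)|$, and define $\widehat M(n)$ in the same way for $\widehat S$.

\begin{lemma}\label{lem:max}
Let $b>0$ and $0\le q\le\alpha$. If a stopping time $T$ satisfies $\Pr(T\ge k)\le Qk^{-q/2}$ for all $k\ge1$, then for $1\le n\le m$
\[
\Pr(M(T\wedge n)\ge bN)\le C_b\,Q\,n^{-q/2}\psi_n,\qquad
\psi_n=\Big(\frac{\sqrt n}N\Big)^\alpha(\eps+o(1)),
\]
where $o(1)$ does not depend on $n$ or $T$. The same is true for $\widehat S$.
\end{lemma}

\begin{proof}
We use Burkholder's inequality \cite[Theorem 21.1]{Bu73}. Let $\Phi$ be continuous and non-decreasing, with $\Phi(0)=0$ and $\Phi(2t)\le c\,\Phi(t)$. Then a real martingale $Y$ with $Y_0=0$ and differences $d_k$ satisfies
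\[
\E\Phi(\sup_k|Y_k|)\le C\,\E\Phi\Big(\Big(\sum_k\E[d_k^2|\mathcal F_{k-1}]\Big)^{1/2}\Big)+C\,\E\Phi(\sup_k|d_k|),
\]
with $C$ depending on $c$ only.

Take $\Phi(t)=\min(1,t/N)^{\alpha+2}$, and apply this to each coordinate of $S-S(0)$ stopped at $T'=T\wedge n$. By Wald's identity the last expectation is at most $\E T'\,\E\Phi(|X|)$. Therefore
\[
\Pr(M(T')\ge bN)\le C_b\big(N^{-\alpha-2}\,\E (T')^{\alpha/2+1}+\E T'\,\E\Phi(|X|)\big).
\]
The assumption on $T$ gives
\[
\E(T')^{\alpha/2+1}\le CQn^{(\alpha-q)/2+1},\qquad
\E T'\le Qn^{(\alpha-q)/2}\sum_{k\ge1}k^{-\alpha/2},
\]
and the series converges because $\alpha>2$. It remains to note that $n/N^2\le\eps+o(1)$, and that $\E\Phi(|X|)=o(N^{-\alpha})$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:error}
For $1\le j\le N/2$,
\[
\sum_{y\in\Gamma_{N-j,N-j+1}}(J_1(y)+J_2(y))\le C(\eps+o(1))\frac j{N^p}.
\]
If $\alpha>p+d-1$ then, for $y\in\Gamma_{N-j,N-j+1}$,
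\[
J_1(y)+J_2(y)\le C(\sqrt\eps+o(1))\frac j{N^{p+d-1}}.
\]
\end{lemma}

\begin{proof}
Put $L=\rho N/4$ and let $N$ be so large that $|x|\le L$. The layer and the half-space $\{\ell_N\le0\}$ are then at distance at least $L$ from $x$. So every path counted in $J_1$ or $J_2$ has $M(\tau\wedge m)\ge L$. Use the Markov property, at the first visit to the layer for $J_1$ and at time $m$ for $J_2$, together with \eqref{eq:green.crude}. This bounds the sum over the layer by
\[
Cj\,\Pr_x(M(\tau\wedge m)\ge L).
\]
The first claim now follows from \eqref{eq:tail} and Lemma~\ref{lem:max} with $q=p$.

For the second claim fix $1\le n\le m$. Divide the first $n$ steps into four consecutive blocks whose lengths differ by at most one. (If $n<4$, some blocks are empty, and the bounds below are trivial for them.) Consider the following events:
\begin{itemize}
\item $\mathcal A$: the steps of the first block, started from $x$, keep the walk in $K$;
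\item $\mathcal A'$: the steps of the fourth block, run backwards from $y$, keep the walk in $\{\ell_N>0\}$;
\item $\mathcal B_i$: some consecutive steps of block $i$ have a sum of length at least $L/4$.
\end{itemize}
Each of these events depends on one block only. By \eqref{eq:tail} and \eqref{eq:1d},
\[
\Pr(\mathcal A)\le Cn^{-p/2},\qquad \Pr(\mathcal A')\le Cjn^{-1/2}.
\]
On $\mathcal B_i$ the walk moves at least $L/8$ away from either end of block $i$. So Lemma~\ref{lem:max}, with $q=p$, $q=1$ and $q=0$, gives
\[
\Pr(\mathcal A\cap\mathcal B_1)\le Cn^{-p/2}\psi_n,\qquad
\Pr(\mathcal A'\cap\mathcal B_4)\le Cjn^{-1/2}\psi_n,\qquad
\Pr(\mathcal B_i)\le C\psi_n.
\]

On $\{S(n)=y,\sigma_N>n\}$ the events $\mathcal A$, $\mathcal A'$ and some $\mathcal B_i$ occur. For each $i$, one of the two middle blocks is involved in none of $\mathcal A,\mathcal A',\mathcal B_i$. Given the other three blocks, the probability that $S(n)=y$ is at most $Cn^{-d/2}$. By independence,
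\[
\Pr_x(S(n)=y,\sigma_N>n)\le Cj\,n^{-(p+d+1)/2}\psi_n.
\]
The same argument without $\mathcal A'$ gives, for every $z$,
\[
\Pr_x(S(m)=z,\sigma_N\le m<\tau)\le Cm^{-(p+d)/2}\psi_m.
\]
Put $\kappa=\alpha-(p+d-1)>0$. Summing the first bound over $n<m$, and combining the second with \eqref{eq:green.crude}, we obtain
\[
J_1(y)+J_2(y)\le Cj(\eps+o(1))N^{-\alpha}\big(m^{\kappa/2}+Nm^{(\kappa-1)/2}\big).
\]
Since $m\sim\eps N^2$, this is the second claim.
\end{proof}

We turn to $F_N$, starting with its Brownian counterpart. Let $f_\eps$ be the product of $\varphi_\eps$ and a fixed continuous cut-off function with values in $[0,1]$, equal to $1$ for $|\zeta|\le\rho/8$ and to $0$ for $|\zeta|\ge\rho/4$. Clearly $\sup|\varphi_\eps-f_\eps|\to0$ as $\eps\to0$. Set
\[
w_\eps(\zeta)=\E_\zeta\int_0^\sigma f_\eps(B(t))\,dt,\qquad \zeta\in\overline D.
\]

Since $K$ is starlike, $K+\mathcal C\subset K$ for the cone $\mathcal C\subset K$ spanned by a small open ball around $x_*$. Hence $\zeta-\mathcal C$ does not meet $K$ when $\zeta\notin K$. In particular, $D$ satisfies the exterior cone condition.

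\begin{lemma}\label{lem:bm}
We have $w_\eps=\ell h_\eps$ on $\overline D$, where $h_\eps$ is continuous on $\{\ell\ge0\}$ and vanishes outside $K$. As $\eps\to0$, the functions $h_\eps$ converge uniformly on $\{0\le\ell\le\rho/2\}$. The limit is strictly positive in $K$, and in $D$ it coincides with the function $h$ of \eqref{eq:h}.
\end{lemma}

\begin{proof}
Use coordinates $\zeta=(\zeta',\ell(\zeta))$ with $\zeta'\in\mathbb R^{d-1}$. For $\beta\in\mathbb R^3$ let $\pi(\zeta',\beta)=(\zeta',|\beta|)$. The open set $\widetilde D=\pi^{-1}(K)\subset\mathbb R^{d+2}$ is bounded. It also satisfies the exterior cone condition, because for a boundary point $P$ the set $\pi^{-1}(\pi(P)-\mathcal C)$ contains a truncated cone with vertex $P$. For $\beta\ne0$ this holds since $\pi$ is a submersion at $P$. For $\beta=0$ it holds since $-\mathcal C$ points into $\{\ell>0\}$.

Let $\widetilde B$ be a Brownian motion in $\mathbb R^{d+2}$ with exit time $\widetilde\sigma$ from $\widetilde D$. As $f_\eps/\ell$ is bounded, the Green potential
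\[
h_\eps(\pi(P)):=\E_P\int_0^{\widetilde\sigma}(f_\eps/\ell)(\pi(\widetilde B(t)))\,dt
\]
is continuous in $P$, vanishes outside $\widetilde D$, and is harmonic in $\widetilde D\cap\{|\beta|<\rho/2\}$. It depends on $\pi(P)$ only, by rotational symmetry. The process $\pi(\widetilde B)$ is the Doob transform by $\ell$ of $B$ killed on $\H$. Hence $w_\eps=\ell h_\eps$.

Differentiation shows that $\partial_t\varphi_t=\frac12\Delta\varphi_t$ in $K$. So $U_\eps=\int_\eps^\infty\varphi_t\,dt$ solves $\frac12\Delta U_\eps=-\varphi_\eps$ in $K$. It is continuous and vanishes on $\partial K$. By Dynkin's formula,
\[
w_\eps(\zeta)=U_\eps(\zeta)-\E_\zeta[U_\eps(B(\sigma));B(\sigma)\in\Gamma]+O(\sup|\varphi_\eps-f_\eps|).
\]
Thus $w_\eps\to g$ in $D$, uniformly away from the origin. In particular, $h_\eps\circ\pi$ converges uniformly on the boundary of $\widetilde D\cap\{|\beta|<\rho/2\}$. By the maximum principle it converges uniformly on the whole of this set, and the limit $h\circ\pi$ is harmonic there.

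The function $g$ is harmonic in the connected set $D$, and it is non-negative as the limit of $w_\eps$. It is not identically zero. Indeed, as $\zeta\to0$ along a ray, the expectation in \eqref{eq:h} is $O(|\zeta|)$, whereas $u^*$ is homogeneous of degree $2-d-p\le0$. So $g>0$ in $D$. The mean value property of $h\circ\pi$ then gives $h>0$ on $\Gamma$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:layer}
For fixed $\eps$, uniformly in $y\in K_{0,N}\cap R$,
\[
W(y):=\frac1N\sum_{z\in K_{0,N}}f_\eps(z/N)G_N(z,y)
=v(\ell_N(y))\big(h_\eps(y/N)+o(1)\big).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\eps$. By time reversal,
\[
W(y)=\frac1N\,\E_y\sum_{n<\widehat\sigma}f_\eps(\widehat S(n)/N).
\]
Suppose that $y/N\to\zeta\in\overline D$. By the exterior cone condition, $B$ leaves $\overline D$ immediately after $\sigma$. So $\int_0^\sigma f_\eps(B(t))\,dt$ is an almost surely continuous functional of the path. The variables $\widehat\sigma/N^2$ have bounded second moments, by \eqref{eq:green.crude} and the Markov property. Donsker's theorem therefore gives $W(y)/N\to w_\eps(\zeta)$. Since $\overline D$ is compact and $\sup_{r\le\rho N}|v(r)-r|=o(N)$, we have, uniformly in $y\in K_{0,N}\cap R$,
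\begin{equation}\label{eq:rough}
W(y)=v(\ell_N(y))h_\eps(y/N)+o(N).
\end{equation}

We now improve the error. Fix $\delta,\eta\in(0,1)$ and put
\[
r=\ell_N(y),\qquad k=\lceil\delta N^2\rceil,\qquad Z=v(\ell_N(\widehat S(k)))\mathbf 1\{\widehat\tau>k\}.
\]
By \eqref{eq:1d},
\[
\E_yZ=v(r),\qquad \Pr_y(\widehat\tau>k)\le C\frac{v(r)}{\sqrt\delta N},\qquad
\E_y(\widehat\tau\wedge k)\le Cv(r)\sqrt k.
\]
Apply the Markov property at time $k$, and then \eqref{eq:rough} at the point $\widehat S(k)$:
\begin{align*}
W(y)&=\E_y[W(\widehat S(k));\widehat\sigma>k]+O\big(N^{-1}\E_y(\widehat\tau\wedge k)\big)\\
&=\E_y[Z\,h_\eps(\widehat S(k)/N);\widehat\sigma>k]+v(r)\big(O(\sqrt\delta)+o(1)\big).
\end{align*}

It remains to compare the last expectation with $\E_y[Z\,h_\eps(y/N)]=v(r)h_\eps(y/N)$. Let $\omega$ be the modulus of continuity of $h_\eps$. On $\{\widehat\tau>k,\ \widehat M(k)\le\eta N\}$ we have
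\[
\big|h_\eps(\widehat S(k)/N)\mathbf 1\{\widehat\sigma>k\}-h_\eps(y/N)\big|\le\omega(\eta).
\]
This is clear if $\widehat\sigma>k$. If $\widehat\sigma\le k$, it holds because $h_\eps$ vanishes at $\widehat S(\widehat\sigma)/N$. On $\{\widehat\tau>k,\ \widehat M(k)>\eta N\}$ we have
\[
Z\le C(N+\widehat M(k))\le C\eta^{-2}N^{-1}\widehat M(\widehat\tau\wedge k)^2,
\]
and Doob's inequality gives $\E_y\widehat M(\widehat\tau\wedge k)^2\le4d\,\E_y(\widehat\tau\wedge k)\le Cv(r)\sqrt k$. Altogether,
\[
|W(y)-v(r)h_\eps(y/N)|\le Cv(r)\big(\omega(\eta)+\eta^{-2}\sqrt\delta+o(1)\big).
\]
Let $N\to\infty$, then $\delta\to0$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:green}]
By \eqref{eq:llt} and scaling, uniformly in $z\in R$,
\[
\Pr_x(S(m)=z,\tau>m)=\frac{\lambda V(x)}{N^{p+d}}\big(\varphi_\eps(z/N)+o(1)\big).
\]
Insert this into $F_N$ and replace $\varphi_\eps$ by $f_\eps$. Lemma~\ref{lem:layer} evaluates the main term, and \eqref{eq:green.crude} bounds the rest. For $y\in\Gamma_{N-j,N-j+1}$ we get
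\[
|F_N(y)-\overline G_N(x,y)|\le\frac{Cj}{N^{p+d-1}}
\Big(\sup|\varphi_\eps-f_\eps|+\sup_{0\le\ell\le\rho/2}|h_\eps-h|+o(1)\Big).
\]
Both suprema tend to zero as $\eps\to0$, and a layer contains at most $CN^{d-1}$ lattice points. Combine this with \eqref{eq:split} and Lemma~\ref{lem:error}, and let first $N\to\infty$ and then $\eps\to0$. This proves \eqref{eq:l1} and, if $\alpha>p+d-1$, also \eqref{eq:local.asymp}.

The function $h$ is bounded on $\{0\le\ell\le\rho/2\}$. Hence \eqref{eq:global.bound} and \eqref{eq:local.bound} follow for large $N$, and for the remaining $N$ it suffices to enlarge $C$.

If the closure of $A$ lies in $\Gamma$, then $\overline G_N(x,y)\ge c_AjN^{1-p-d}$ on $A_{N-j,N-j+1}$ by Lemma~\ref{lem:bm}. This gives the last claim of (b). It also reduces \eqref{eq:global.asymp} to \eqref{eq:l1} and a count of lattice points. If the layer contains no lattice point, both sides of \eqref{eq:global.asymp} vanish. Otherwise we need $A'_{N-j,N-j+1}$ to contain at least $cN^{d-1}$ lattice points, where $A'\subset A$ is a closed ball of $\H$.

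For this it is enough that every point of the slab $\{(j-1)\rho<\ell_N\le j\rho\}$ lies within a bounded distance of a lattice point of that slab. If some $z\in R$ has $0<(z,e_\H)\le\rho$, move the nearest lattice point into the slab by a bounded multiple of $z$. If not, the group $\{(z,e_\H):z\in R\}$ is discrete. Then $R\cap e_\H^\perp$ has rank $d-1$, and the slab contains a translate of it.

Finally we prove (c). Following the ray through $y$ shows that $\ell_N(y)\le\dist(y,\Gamma_N)\le C\ell_N(y)$. The two distances are equal if the orthogonal projection of $y$ to $\H_N$ lies in $K$. If it does not, then $y/N$ is within $\rho j/N$ of a zero of $h$, so $h(y/N)=o(1)$ for $j=o(N)$. In both cases the replacement changes $\overline G_N(x,y)$ by $o(jN^{1-p-d})$.
\end{proof}

\begin{remark*}
If the closure of $A$ lies in $\Gamma$ and $N$ is large, then \eqref{eq:global.bound} holds with a constant $C_A$ independent of $x$, as in \cite[Lemma 1]{DW24}. Indeed, $V\ge c_AN^p$ on $A_{N/2,N}$, since $V\sim u$ away from $\partial K$ \cite{DW19}. By optional stopping, the walk reaches this set before $\tau$ with probability at most $V(x)/(c_AN^p)$. Now apply \eqref{eq:green.crude}.
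\end{remark*}

\section{Proof of Theorem~\ref{thm:measure}}\label{sec:measure}

Put $z=y-X$. Decomposing according to the last step, we have
\[
\Pr_x(S(\sigma_N)=y)=\E[G_N(x,z);z\in K_{0,N}].
\]
On $\{z\in K_{0,N}\}$ the points $z$ and $y$ are separated by $\H_N$. Hence $\ell_N(z)+|\ell_N(y)|\le|X|$, and therefore $\dist(z,\Gamma_N)\le|z-y_N|\le C|X|$.

If $|X|\le\sqrt N$, then $h(z/N)=h(y_N/N)+o(1)$. Parts (b) and (c) of Theorem~\ref{thm:green} give
\[
N^{p+d-1}G_N(x,z)=\lambda V(x)h(y_N/N)\,v(\dist(z,\Gamma_N))+o(1+|X|).
\]

Now let $|X|>\sqrt N$. If $z\in\Gamma_{N/2,N}$, then $N^{p+d-1}G_N(x,z)\le C|X|$ by \eqref{eq:local.bound}. Otherwise $|X|\ge\rho N/2$, while $G_N(x,z)\le C(1+|x|)$ by \eqref{eq:1d.green} applied to $(S(n),-e_\H)$, which is positive before $\tau$. In both cases
\[
N^{p+d-1}G_N(x,z)+v(\dist(z,\Gamma_N))\le C(|X|+|X|^{p+d-1}).
\]
The right-hand side is integrable, so its expectation over $\{|X|>\sqrt N\}$ tends to zero. Adding the two contributions proves the theorem.\qed

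\end{document}
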